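\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{D_{\mathrm{st}}}
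\newcommand{\sint}{{\textstyle\int}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\lb}[2]{[{#1}\,{}_\la\,{#2}]}
\newcommand{\no}[1]{{:}{#1}{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

\title{\bf THE QUANTUM GENERALISED mKdV EQUATIONS\\
FOR LEVEL $-k$ OF AN AFFINE ALGEBRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantise the generalised mKdV hierarchy whose Lax operator has principal
degrees between $-k$ and $0$, for any affine Kac--Moody algebra, any $k\ge1$
and any regular leading term. We obtain: 1) a differential graded vertex
algebra which computes the joint kernel of the quantum screening operators;
2) a proof that its cohomology is the classical one for every coupling
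$\hbar$ except the single value $h/(kh^\vee)$; 3) commuting quantum integrals
of motion, polynomial in $\hbar$, which deform all the Drinfeld--Sokolov
Hamiltonians; 4) the exact joint kernel for every irrational $\hbar$. For
$\slh_2$ and $k=3$ this quantises the integrals of motion studied by Balan.
For $k=1$ it extends a theorem of Feigin and Frenkel from generic coupling to
all irrational couplings.
\end{abstract}

\section{Introduction}

\subsection{Foreword}

The generalised mKdV equations come from a Lax operator with values in the
principal degrees $-k,\dots,0$ of an affine algebra \cite{DS,GHM,BGHM}. Balan
\cite{Ba} studied the case of $\slh_2$ and $k=3$, on the model of \cite{FF2}.
That paper identifies the jets of the fields with a quotient $N_+/A_+$, and
deduces that the joint kernel of two screening operators is spanned by the
integrals of motion. It leaves the quantisation open. Other extensions of the
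classical theory are found in \cite{BF,Su,Na}.

The closest quantum result is due to Feigin and Frenkel \cite{FF1}. For $k=1$
and generic coupling, they proved that the joint kernel is commutative and has
the classical size. They argue by deformation from the classical limit, which
does not locate the exceptional couplings. In \cite{FF3} they studied
screening operators containing $\beta\gamma$-fields and conjectured that the
generalised AKNS hierarchies can be quantised. Zhao \cite{Zh} has constructed
the KdV Hamiltonians in the Virasoro vertex algebra at every central charge,
as the commutant of one of them.

Here the algebra and the level are arbitrary. There are four steps.

1) The joint kernel is expressed through a differential graded vertex algebra
(Theorem \ref{comparison}). This is an affine version of the reduced BRST
complex of \cite{BT}; for the link with screening operators in finite type,
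see \cite{FF1,Ge}. The traces in the usual formulas diverge for an affine
algebra. We avoid them by means of a homotopy modelled on Kostant's Laplacian
and on the supercharges of \cite{KS}.

2) The cohomology of this complex is computed (Theorem \ref{shapiro}) with
the filtration of \cite{Li}. All quantum effects that matter reduce to one
number,
\begin{equation}\label{theta}
\theta=1-\hbar\,kh^\vee/h ,
\end{equation}
where $h,h^\vee$ are the Coxeter and dual Coxeter numbers. This step replaces
the isomorphism with $N_+/A_+$ and Shapiro's lemma in \cite{FF1,Ba}.

3) The resulting integrals of motion commute (Proposition \ref{commute}). No
parity argument is used.

4) The joint kernel is determined for each irrational $\hbar$, and the
commuting family is extended to all $\hbar$ (Theorem \ref{main}). To our
knowledge the statement for all irrational $\hbar$ is new even for $k=1$.

Throughout, the central densities have arbitrary constant values, as in the
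space $Jets_c$ of \cite{Ba}. We do not treat non-constant central densities or
the quantum monodromy matrix.

\subsection{The equations and the main theorem}

Let $\g$ be the derived algebra of an affine Kac--Moody algebra of type
$X_N^{(r)}$, divided by its centre. It has the principal gradation
$\g=\bigoplus_n\g_n=\n_-\oplus\h\oplus\n_+$, and $\n_+$ has generators $e_i$
with roots $\al_i$, $0\le i\le\ell$. The normalised invariant form
$(\cdot|\cdot)$ of \cite[\S6.2]{K1} is nondegenerate on $\g$. Subscripts such
as $<0$ denote projections, and a hat denotes completion in positive degrees.
Put $\fb_\pm=\h\oplus\n_\pm$ and $N_+=\exp\hat\n_+$. All duals are graded duals.

\begin{defin}
An element $\La_0\in\g_{-k}$, $k\ge1$, is \emph{regular} if
$\fa=\Ker\ad\La_0$ is abelian and $\g=\fa\oplus\fm$, where $\fm=[\La_0,\g]$.
\end{defin}

The spaces $\fa$ and $\fm$ are then graded and orthogonal, and
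$[\fa,\fm]\subset\fm$. Put $\fa_\pm=\fa\cap\n_\pm$. If $k$ is prime to $rh$,
the principal abelian subalgebra contains a regular element $p_{-k}$ of degree
$-k$. In that case $\fa_0=0$ and the degrees of $\fa_+$ are the exponents. For
$\slh_n$ there are regular elements for every $k$: multiply the matrix
$p_{-1}^k$ by a generic diagonal matrix, traceless if $n$ divides $k$.

Fix a regular $\La_0$ and any $\La\in\La_0+\bigoplus_{-k<n<0}\fa_n$. The Lax
operator is
\[
\pa+L,\qquad L\in\cO+\h,\qquad \cO=(\Ad(N_+)\La)_{<0}.
\]
Here $\cO\subset\n_-$ is a finite-dimensional coadjoint orbit of $N_+$. The
case of \cite{Ba} is $\slh_2$ with $\La=p_{-3}+\kappa p_{-1}$, where $\kappa$
is the value of the central density. The Drinfeld--Sokolov procedure gives a
conserved density $d_p$ for each $p\in\fa_-$.

The quantum fields form a vertex algebra $V=\pi\otimes W$, where $\pi$ is the
Heisenberg algebra of $\h$ and $W$ is the $\beta\gamma$-system of $\cO$. It is
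graded by a weight for which $\pa$ has weight $k$. Let $\sint:V\to V/\pa V$ be
the projection. The screening operators
\[
Q_i=\oint L_{e_i}(z)\,e^{-\phi_i(z)}\,dz,\qquad
L_{e_i}=(e_i|L),\quad \pa\phi_i=\al_i(L|_\h),
\]
act on $V/\pa V$. Finally, $V$ contains a Heisenberg subalgebra $\cB$ of rank
$\dim\fa_0$, which reduces to the constants when $\fa_0=0$. Precise
definitions are in Sections \ref{classical} and \ref{quantum}.

\begin{thm}\label{main}
Let $(p^m)$ be a homogeneous basis of $\fa_-$, with $p^m$ of degree $-j_m$.
There are elements $H_m(\hbar)\in V/\pa V$, polynomial in $\hbar$ and of weight
at most $k+j_m$, such that $H_m(0)=\sint d_{p^m}$ and:
\begin{enumerate}
\item[\rm(i)] for every $\hbar\in\CC$, the $H_m(\hbar)$ are linearly
independent, are annihilated by all the $Q_i$, and commute with each other and
with $\cB$;
\item[\rm(ii)] if $\hbar=0$ or $\hbar\in\CC\setminus\QQ$, then
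\[
\bigcap_{i=0}^{\ell}\Ker Q_i=\sint\cB\ \oplus\ \bigoplus_m\CC\,H_m(\hbar).
\]
\end{enumerate}
\end{thm}

We call $\hbar$ \emph{good} if $\hbar=0$ or $\hbar\notin\QQ$. Note that
$\theta\ne0$ for good $\hbar$.

\section{The classical equations}\label{classical}

\subsection{Reminders on affine algebras}

Let $(e^s)$ be a basis of root vectors of $\n_+$ containing the $e_i$, with
roots $\al^s$, and let $(f^s)$ be the dual basis of $\n_-$. Root spaces are
written $\g^\al$. For $\al$ in the root lattice, $\bar\al\in\h$ represents
$\al|_\h$, so that $(\bar\al|\bar\al)=(\al|\al)$. Define $\rho$ by
$2(\rho|\al_i)=(\al_i|\al_i)$. The null root $\delta$ has $\hgt\delta=h$ and
$(\rho|\delta)=h^\vee$. Put
\[
q(\al)=(\rho|\al)-\tfrac12(\al|\al)\in\QQ .
\]
We use two known facts. First, by \cite[Lemma 11.6]{K1},
\begin{equation}\label{casimir}
\sum_s[f^s,[e^s,y]_{<0}]=2q(\al)\,y\qquad(y\in\g^{-\al}\subset\n_-).
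\end{equation}
Second, by \cite{GL}, the root degrees occurring in $H^n(\n_+)$ are the
$\rho-w\rho$ with $w$ of length $n$ in the Weyl group. In particular they
satisfy $q(\al)=0$, and for $n=1$ they are the simple roots.

\subsection{The conjugation of the Lax operator}\label{dressing}

For $L\in\La_0+\hat\g_{>-k}$ and $a\in\g$, put $L_a=(a|L)$. Give $L_a$ the
weight $k-n$ if $a\in\g_n$, and give $\pa$ the weight $k$. As in \cite{DS},
there are unique $M\in\hat\fm_{>0}$ and $\eta\in\hat\fa_{>-k}$, whose
components are differential polynomials in the $L_a$, such that
\begin{equation}\label{DS}
\pa+L=e^{\ad M}(\pa+\La+\eta).
\end{equation}
Indeed, the equation in degree $n-k$ expresses $[M_n,\La_0]+\eta_{n-k}$ through
earlier components. Put $d_p=(p|\eta)$. For $p\in\fa_{-j}$ it has weight at
most $k+j$.

We have $N_+=\exp(\hat\fm_{>0})\exp(\hat\fa_+)$. Hence an $N_+$-valued gauge
transformation changes $\eta$ by the derivative of an element of $\hat\fa_+$.
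An $\exp(\fa_0)$-valued gauge transformation changes only the component
$\eta_0$ of $\eta$.

Let $P_p$ be $d_p$ with all derivatives set to zero. It is the $N_+$-invariant
function $(p|\eta)$ of $L=e^{\ad M}(\La+\eta)$. Since $\eta_{<0}=0$ on
$\La+\hat\fb_+$, the variety
\[
Y=\cO+\hat\fb_+=\Ad(N_+)(\La+\hat\fa_{\ge0})
\]
is given by the equation $\eta_{<0}=0$. The algebra $\CC[Y]^{N_+}$ is freely
generated by the $P_p$, for $p$ in a basis of $\fa_{\le0}$. We equip $Y$ with
the Poisson bracket
\begin{equation}\label{poisson}
\{L_a,L_b\}=L_{[a_{\le0},b_{\le0}]}-L_{[a_{>0},b_{>0}]} .
\end{equation}

\begin{lem}\label{invariants}
{\rm(a)} The algebra $\CC[Y]^{N_+}$ is Poisson commutative.

{\rm(b)} Let $\La=\La_0$ and $p\in\fa_{-j}$, $j>0$. Let $\Gamma$ be
$\ad p\,(\ad\La_0)^{-1}$ on $\fm$ and zero on $\fa$. As a polynomial in the
$L_a$ with $\deg a<k$,
\[
P_p=L_p+\tfrac12\sum_bL_b\,L_{\Gamma b^*}+(\text{terms of degree}\ge3),
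\]
where $b$ runs over a homogeneous basis of $\bigoplus_{-j<n<k}\g_n$, with dual
basis $b^*$.
\end{lem}

\begin{proof}
(a) This is the Adler--Kostant--Symes argument. The differential of $P_p$ at
$L$ is given by $a=e^{\ad M}p$, which commutes with $L$. For two such elements,
$(L|[a-a_{>0},b-b_{>0}])=(L|[a_{>0},b_{>0}])$, so \eqref{poisson} vanishes.

(b) Put $\psi=L-\La_0$. To first order $M=-(\ad\La_0)^{-1}\psi_\fm$. To second
order
\[
(p|\psi)=(p|\eta)+\tfrac12(p|[M,[M,\La_0]])=P_p-\tfrac12(\Gamma\psi|\psi).
\]
The operator $\Gamma$ is symmetric of degree $k-j$, which gives the formula.
\end{proof}

\subsection{The coordinates on the orbit}

\begin{lem}\label{darboux}
There are global Darboux coordinates $\beta_\nu,\gamma_\nu$ on $\cO$, with
$\{\beta_\nu,\gamma_\nu\}=1$ and origin $\La$, which are eigenvectors of
$\fa_0$. They carry positive weights, and those of $\beta_\nu$ and $\gamma_\nu$
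add up to $k$. For $x\in\g_n$, $n>0$, the polynomial $L_x$ has degree at most
one in the $\beta$'s and weight at most $k-n$. Its part of weight $k-n$ is the
polynomial obtained for $\La=\La_0$.
\end{lem}

\begin{proof}
The stabiliser of $\La\in\n_+^*$ is $\fa_++\g_{\ge k}$, and the form
$(\La_0|[\cdot,\cdot])$ pairs $\fm_n$ perfectly with $\fm_{k-n}$. Choose an
$\fa_0$-stable Lagrangian $\mathfrak l\subset\fm_{k/2}$, with $\mathfrak l=0$
for odd $k$. Then $\fp=\fa_++\mathfrak l+\g_{>k/2}$ is a polarisation at $\La$.
For a nilpotent group every polarisation satisfies Pukanszky's condition.
Hence the map $N_+\times_{\exp\hat\fp}(\La+\fp^\perp)\to\cO$ is an isomorphism,
and the symplectic form becomes $\pm d(\La+\psi|g^{-1}dg)$, with $g\in N_+$ and
$\psi\in\fp^\perp\subset\n_-$ (see \cite{DET}).

Choose homogeneous $\fa_0$-eigenvectors $x_\nu\in\fm$ forming a basis of
$\n_+/\fp$, and put
\[
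g=\exp\sum_\nu\gamma_\nu x_\nu,\qquad
\beta_\nu=\pm\big(\La+\psi\,\big|\,g^{-1}\pa g/\pa\gamma_\nu\big).
\]
For fixed $\gamma$ the map $\psi\mapsto\beta$ is affine, with unipotent
triangular linear part. So $\beta,\gamma$ are Darboux coordinates, and
$L_x=(x|\Ad g(\La+\psi))$ is affine in $\beta$. The origin is $\La$ because
$(\La|x_\nu)=0$. Give $\gamma_\nu$ the weight $\deg x_\nu$. All the formulas
are homogeneous if the components of $\La$ and $\psi$ of degree $-n$ receive
the weight $k-n$. This proves the assertions on weights.
\end{proof}

\subsection{A lemma on traces}

\begin{lem}\label{traces}
Let $j\ge0$, $p\in\fa_{-j}$ and $x\in\fa_j$. Put
\[
t_n=\tr(\ad p\,\ad x|_{\g_n}),\qquad \tau=2(h^\vee/h)(p|x).
\]
Any $k$ consecutive $t_n$ have sum $k\tau$. If $j>0$, any $j$ consecutive $t_n$
have sum $j\tau$, and the root components of $p$ and $x$ satisfy
\begin{equation}\label{rootsums}
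\sum_\al(\rho|\al)(p^{-\al}|x^\al)=\tfrac12j\tau,\qquad
\sum_\al(\al|\al)(p^{-\al}|x^\al)=t_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $j>0$. The linear form $\al\mapsto(\rho|\al)-(h^\vee/h)\hgt\al$ vanishes on
$\delta$, so it equals $\al(u)$ for some $u\in\h$. Since
$(p|[u,x])=(u|[x,p])=0$, we obtain the first formula of \eqref{rootsums}. The
second follows by computing $t_0$ in an orthonormal basis of $\h$.

Pairing \eqref{casimir} for the components of $p$ with $x$ gives
$\sum_{0<n<j}t_n=\sum_\al2q(\al)(p^{-\al}|x^\al)$. Hence
$\sum_{0\le n<j}t_n=j\tau$. The sequence $t_n$ has period $j$, by cyclicity of
the trace and $[p,x]=0$. It also has period $k$, because $\ad p\,\ad x$ kills
$\fa$ and commutes with the isomorphisms $\ad\La_0:\fm_{n+k}\to\fm_n$. Its mean
over either period is therefore $\tau$.

If $j=0$, replace $(p,x)$ by $(\zeta p,\zeta^{-1}x)$, where $\zeta$ is a power
of the loop variable of negative degree which preserves $\g$. This changes
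neither $t_n$ nor $\tau$.
\end{proof}

\section{The quantum brackets}\label{quantum}

\subsection{The brackets of the fields}

We use the notation of \cite{K2}:
$\lb ab=\sum_{n\ge0}\la^na_{(n)}b/n!$ and $\no{ab}=a_{(-1)}b$. Our vertex
algebras are freely generated, with brackets proportional to $\hbar$. In the
bases of ordered monomials all products are polynomial in $\hbar$, and so are
the operators $\hbar^{-1}a_{(n)}$ for $n\ge0$. These operators, and the
identities between them, thus make sense at $\hbar=0$.

Let $\pi$ be generated by the $J_u$, $u\in\h$, and $W$ by the
$\beta_\nu,\gamma_\nu$, with nonzero brackets
\[
\lb{J_u}{J_{u'}}=\hbar\la(u|u'),\qquad \lb{\beta_\nu}{\gamma_\nu}=\hbar .
\]
Give $J_u$ the weight $k$, and put $V=\pi\otimes W$. The Lie bracket on
$V/\pa V$ is $[\sint v,\sint w]=\sint\hbar^{-1}v_{(0)}w$.

For $x\in\n_+$ we regard $L_x$ as a Wick-ordered element of $W$. Then
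\begin{equation}\label{currents}
\lb{L_x}{L_{x'}}=-\hbar L_{[x,x']}\qquad(x,x'\in\n_+).
\end{equation}
Indeed, the single contractions give \eqref{poisson}. As the $L_x$ are affine
in $\beta$, the only other terms are products of
$\pa_{\beta_\nu}\pa_{\gamma_{\nu'}}L_x$ and
$\pa_{\gamma_\nu}\pa_{\beta_{\nu'}}L_{x'}$. By Lemma \ref{darboux} the weights
of these two polynomials have a negative sum, so one of them is zero.

\subsection{The screening operators}

Let $\pi_i$ be the Fock module with highest vector $v_i$, where
\[
(J_u)_{(0)}v_i=-\hbar\al_i(u)v_i,\qquad \pa v_i=-(J_{\bar\al_i})_{(-1)}v_i .
\]
Put $V_i=\pi_i\otimes W$ and $S_i=v_i\otimes L_{e_i}$. Define
\[
Q_i:V/\pa V\to V_i/\pa V_i,\qquad Q_i\sint v=\sint\hbar^{-1}v_{(0)}S_i .
\]
By skew-symmetry this map is induced by $-\hbar^{-1}\oint S_i(z)dz$. For $k=1$
the $L_{e_i}$ are nonzero constants, and these are the operators of \cite{FF1}.
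In the monomial bases of $V$ and $V_i$ the operator $\pa$ does not depend on
$\hbar$. So $Q_i$ is a polynomial family of maps between fixed spaces.

\subsection{The currents of $\fa_0$}

An element $u\in\fa_0$ acts on $\CC[\cO]$ by the derivation
$L_x\mapsto L_{[u,x]}$. Let $w_\nu(u)$ be its eigenvalue on $\gamma_\nu$, and put
\[
U_u=J_u+\sum_\nu w_\nu(u)\,\no{\gamma_\nu\beta_\nu} .
\]
Let $\cB\subset V$ be the subalgebra generated by the $U_u$. We have
\begin{equation}\label{U}
\lb{U_u}{L_x}=\hbar L_{[u,x]}\quad(x\in\n_+),\qquad
\lb{U_u}{U_{u'}}=\hbar\theta\la(u|u').
\end{equation}
In the first bracket the double contraction has negative weight, so it
vanishes. In the second it is $-\hbar^2\la\sum_\nu w_\nu(u)w_\nu(u')$. The
$\pm w_\nu$ are the characters of $\fa_0$ on
$T_\La\cO\cong\bigoplus_{0<n<k}\fm_n$. By Lemma \ref{traces} with $j=0$, where
$t_0=0$, the last sum equals $k(h^\vee/h)(u|u')$.

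\section{The complex of the screening operators}

In this section we construct a differential graded vertex algebra $(\cC,D)$,
concentrated in degrees $\ge0$, and a homomorphism $\pr:\cC^0\to V$, and we
prove the following theorem.

\begin{thm}\label{comparison}
For good $\hbar$, the map $\pr$ induces an isomorphism
\[
H^0(\cC/\pa\cC)\cong\bigcap_i\Ker Q_i .
\]
It is an isomorphism on the parts of weight at most $N$, for every $N$.
\end{thm}

\subsection{The standard differential}

Let $\cA$ be the vertex superalgebra freely generated by even fields $J_a$
($a\in\fb_-$) and odd fields $c_y$ ($y\in\n_-$), linear in their indices, with
\[
\lb{J_a}{J_b}=\hbar J_{[a,b]}+\hbar\la(a|b),\qquad
\lb{J_a}{c_y}=\hbar c_{[a,y]},\qquad \lb{c_y}{c_z}=0 .
\]
The \emph{degree} is the number of $c$'s. For $y\in\g^{-\al}$, the fields $c_y$
and $J_y$ have \emph{root degree} $\al$, and \emph{weights} $\hgt\al$ and
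$k+\hgt\al$. The weight spaces are finite-dimensional. We write $\cA_\al$ for
the part of root degree $\al$, so $\cA_0=\pi$. Put $c^s=c_{f^s}$ and
$J^s=J_{f^s}$. Polynomials in the $c_y=(y|\cdot)$ are identified with cochains
of $\n_+$.

For $n\ge-1$ put $T^\pi_n=(2\hbar)^{-1}\sum_u(\no{J_uJ_u})_{(n+1)}$, where $u$
runs over an orthonormal basis of $\h$. The operator
$T'_{-1}=\pa-T^\pi_{-1}$ is a derivation which kills $\pi$. The rules
$\iota c_y=J_y$ and $\iota J_a=0$ respect the brackets. They define an odd
derivation $\iota$ with $\iota^2=0$ and $[\iota,T'_{-1}]=0$.

For $u\in\h$ and $y\in\n_-$, set
\[
\Ds J_u=0,\qquad
\Ds c_y=-\tfrac12\sum_{s,t}(y|[e^s,e^t])\no{c^sc^t},\qquad
\Ds J_y=T'_{-1}c_y-\iota\Ds c_y .
\]
For $y\in\g^{-\al}$ the last formula reads
\begin{equation}\label{dJsym}
\Ds J_y=\pa c_y+\no{J_{\bar\al}c_y}
+\tfrac12\sum_{s,t}(y|[e^s,e^t])\big(\no{J^sc^t}+\no{c^tJ^s}\big).
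\end{equation}
We have $\no{J_ac_z}=\no{c_zJ_a}+\hbar\pa c_{[a,z]}$. Moreover
$\sum_s(y|[e^s,e^t])f^s=[e^t,y]_{<0}$, so \eqref{casimir} gives
\begin{equation}\label{casimir2}
\sum_{s,t}(y|[e^s,e^t])[f^s,f^t]=-2q(\al)y .
\end{equation}
Therefore, for all $a\in\fb_-$,
\begin{equation}\label{dJ}
\Ds J_a=\pa c_{a^\sharp}+\sum_s\no{c^sJ_{[e^s,a]_{\le0}}} .
\end{equation}
Here $a\mapsto a^\sharp$ is the linear map which is zero on $\fb_+$ and satisfies
\begin{equation}\label{sharp}
y^\sharp=\big(1-\hbar(\rho|\al)-\tfrac12\hbar(\al|\al)\big)\,y
\qquad(y\in\g^{-\al}\subset\n_-).
\end{equation}

\begin{lem}
The map $\Ds$ extends to an odd derivation of $\cA$, with $\Ds^2=0$ and
$[\Ds,\iota]=T'_{-1}$. It preserves weight and root degree.
\end{lem}

\begin{proof}
By the universal property of $\cA$, the extension exists if the Leibniz rule
holds for the brackets of generators. This is clear for the pairs $(c_y,c_z)$,
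and for $(J_u,J_{u'})$ with $u,u'\in\h$.

Consider a pair $(J_a,c_z)$. By \eqref{dJ} and Wick's formula,
$\hbar^{-1}\lb{\Ds J_a}{c_z}$ is the $2$-cochain
\[
(x,x')\longmapsto(z|[x',[x,a]_{\le0}])-(z|[x,[x',a]_{\le0}]).
\]
The bracket $\hbar^{-1}\lb{J_a}{\Ds c_z}$ is the same expression with $>0$ in
place of $\le0$. By the Jacobi identity their sum is $-([a,z]|[x,x'])$, which
is $\Ds c_{[a,z]}$. Thus
\begin{equation}\label{leibniz}
\Ds\lb{J_a}{c_z}=\lb{\Ds J_a}{c_z}+\lb{J_a}{\Ds c_z}.
\end{equation}
The definitions give $\iota\Ds c_z=T'_{-1}c_z-\Ds J_z$ and
$\iota\Ds J_a=T'_{-1}J_a$. Apply $\iota$ to \eqref{leibniz}. The terms
containing the derivation $T'_{-1}$ cancel, and what remains is the Leibniz
rule for $(J_a,J_z)$. So $\Ds$ extends.

The derivations $[\Ds,\iota]$ and $T'_{-1}$ agree on generators, hence
everywhere. As $\Ds$ kills $\pi$, it commutes with $T'_{-1}$. Therefore
$\Ds^2$ commutes with $\iota$. It kills $c_y$ by the Jacobi identity, so it
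also kills $J_y=\iota c_y$.
\end{proof}

\subsection{The cohomology of the standard differential}

Let $\cA^\flat\subset\cA$ be obtained by applying the modes $(J_u)_{(-n)}$,
$u\in\h$, to the cochains of $\n_+$. It is a subcomplex, isomorphic to
$\pi\otimes\Ext\n_+^*$.

\begin{lem}\label{kostant}
For good $\hbar$, the inclusion $\cA^\flat\subset\cA$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Give the generators $J$ and $c$ of root degree $\al$ the conformal dimensions
$\Delta=1+\hbar(\rho|\al)$ and $\Delta=\hbar(\rho|\al)$ respectively. Let $T_0$
be the corresponding grading operator. The rule
\begin{equation}\label{moebius}
[T_1,a_{(n)}]=(2\Delta_a-n-2)\,a_{(n+1)}
\end{equation}
on generators $a$ is a derivation of the Lie superalgebra of modes. It defines
an operator $T_1$ on $\cA$ which kills the vacuum. The triple $(\pa,T_0,T_1)$
is a M\"obius structure, so \eqref{moebius} holds for every homogeneous $a$
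with $T_1a=0$ \cite[\S4.9]{K2}.

For generators $a,b$ we have $T_1\no{ab}=(2\Delta_a-1)a_{(0)}b$. Hence
$T_1\Ds c_y=0$, and by \eqref{dJsym}
\begin{align*}
T_1\Ds J_y={}&\hbar\big(2(\rho|\al)-(\al|\al)\big)c_y\\
&+\hbar\sum_{s,t}(y|[e^s,e^t])\big(1+\hbar(\rho|\al^s-\al^t)\big)c_{[f^s,f^t]} .
\end{align*}
The terms with $\al^s-\al^t$ cancel under $s\leftrightarrow t$, and the rest is
zero by \eqref{casimir2}. As $\Ds$ preserves $\Delta$, it follows from
\eqref{moebius} that $\Ds$ commutes with $T_1$.

Put $T'_n=T_n-T^\pi_n$ for $n=0,1$. These operators commute with $\Ds$, and
\[
2T'_0=[T'_1,T'_{-1}]=[\Ds,[T'_1,\iota]].
\]
So the generalised kernel $\cA'$ of $T'_0$ is quasi-isomorphic to $\cA$.

For $y\in\n_-$, give $(J_y)_{(-m-1)}$ the \emph{order} $m+1$ and
$(c_y)_{(-m-1)}$ the order $m$. Give the modes of $\pi$ the order $0$, and
write them on the left in all monomials. They commute with $T'_0$, and their
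positive modes lower the order. Hence on a monomial of order $n$ in $\cA_\al$,
the operator $T'_0$ acts by
\begin{equation}\label{eigen}
n+\hbar(\rho|\al)-\tfrac12\hbar(\al|\al)=n+\hbar q(\al),
\end{equation}
up to terms of lower order. For good $\hbar$ and $n\ge1$ this is nonzero. The
part of order $0$ is $\cA^\flat$. So $\cA'$ is the sum of the $\cA^\flat_\al$
with $\hbar q(\al)=0$. The other $\cA^\flat_\al$ have $q(\al)\ne0$, and they
are acyclic by \cite{GL}.
\end{proof}

\subsection{The full differential}

Put $\cC=\cA\otimes W$, with $\Ds$ acting by zero on $W$, and
\[
\mu=\sum_sc^s\otimes L_{e^s},\qquad D=\Ds-\hbar^{-1}\mu_{(0)} .
\]
The sum is finite. By \eqref{currents}, both $\hbar^{-1}\mu_{(0)}\mu$ and
$2\Ds\mu$ equal $-\sum\no{c^sc^t}\otimes L_{[e^s,e^t]}$. Hence $D^2=0$.

Write $L_a=J_a$ for $a\in\fb_-$, so that $L_a\in\cC^0$ is defined for all
$a\in\g$. From \eqref{currents} and \eqref{dJ} we get
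\begin{equation}\label{DL}
DL_a=\pa c_{a^\sharp}+\sum_s\no{c^sL_{[e^s,a]}} .
\end{equation}
At $\hbar=0$ this is the infinitesimal gauge action on the operators $\pa+L$,
$L\in Y$. By \eqref{U} we have $\lb{U_u}{\mu}=0$, so $DU_u=0$.

By Lemma \ref{darboux}, $D$ does not increase the weight, and its
weight-preserving part is the differential attached to $\La_0$. Let
$\pr:\cC^0\to\cA_0\otimes W=V$ be the projection on root degree zero.

\subsection{Identification of the action of the $Q_i$}

\begin{proof}[Proof of Theorem \ref{comparison}]
We have $\cC/\pa\cC=\bigoplus_\al R_\al$, where $R_\al$ is the cokernel of $\pa$
on $\cA_\al\otimes W$, and $R_0=V/\pa V$. Let $\al\ne0$. Then $\pa$ is injective
on $\cA_\al\otimes W$. By Lemma \ref{kostant},
\[
H^n(\cA_\al\otimes W,\Ds)=\pi\otimes H^n(\n_+)_\al\otimes W .
\]
Since $T'_{-1}$ is homotopic to zero, $\pa$ acts on this space as
$T^\pi_{-1}+\pa_W$. This is multiplication by $-J_{\bar\al}$, plus an operator
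which preserves the polynomial degree in $\pi$. If the space is nonzero, then
$(\al|\al)=2(\rho|\al)>0$, so $\bar\al\ne0$ and $\pa$ is injective on it. The
long exact sequence shows that $H^n(R_\al,\Ds)$ is its cokernel. Hence
\begin{equation}\label{vanish}
H^0(R_\al,\Ds)=0\quad(\al\ne0),\qquad H^1(R_\al,\Ds)=0\quad(\hgt\al\ge2).
\end{equation}

For $y\in\g^{-\al_i}$, formula \eqref{dJsym} is
$\Ds J_y=\pa c_y+\no{J_{\bar\al_i}c_y}$. Therefore
$\cA^1_{\al_i}/\Ds\cA^0_{\al_i}\cong\pi_i$, and
$H^1(R_{\al_i},\Ds)=V_i/\pa V_i$. Under this identification the component of
$\mu$ of root degree $\al_i$ becomes $S_i$. By skew-symmetry, the component
$R_0\to R_{\al_i}$ of $D$ induces $Q_i$. So $\pr$ maps cocycles into
$\bigcap\Ker Q_i$.

The operator $D-\Ds$ raises the height of the root degree. The components of
lowest height of a cocycle are thus $\Ds$-closed, and \eqref{vanish} shows that
$\pr$ is injective on cocycles.

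Conversely, take $v\in\bigcap\Ker Q_i\subset R_0$ of weight at most $N$. We
correct it step by step. If the lowest height occurring in $Dv$ is $n$, the
components of that height are $\Ds$-closed. They are exact: by the assumption
on $v$ if $n=1$, and by \eqref{vanish} if $n\ge2$. Subtracting from $v$ a
primitive of weight at most $N$ removes them. The process stops, since $R_\al$
has weights at least $\hgt\al$.
\end{proof}

\section{The isomorphism in cohomology}

\subsection{The filtration and the evaluation map}

Let $F^n\cC$ be spanned by the monomials
$a^1_{(-n_1-1)}\cdots a^m_{(-n_m-1)}|0\rangle$ in the generators
$J,c,\beta,\gamma$, with $n_i\ge0$ and $\sum n_i\ge n$. This is the canonical
filtration of \cite{Li}. It is preserved by derivations, it is multiplicative
for the product $\no{ab}$, and it is finite in each weight. The associated
graded algebra $E_0$ is the free supercommutative differential algebra on the
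generators. In particular
\[
\cC/F^1=\CC[Y]\otimes\Ext\n_+^*,
\]
and $\hbar^{-1}a_{(0)}b$ induces the bracket \eqref{poisson} on $\CC[Y]$. We
call the class of an element modulo $F^1$ its \emph{symbol}. By \eqref{DL}, $D$
induces on symbols the Chevalley differential of $\n_+$ with coefficients in
$\CC[Y]$, for every $\hbar$.

Let $\eps(w)\in\Ext\n_+^*$ be the value at $\La$ of the symbol of $w$, and let
$\ev(w)$ be its restriction to $\fa_+$. The algebra $\fa_+$ is abelian and fixes
$\La$, so $\ev\circ D=0$. Also $\ev\circ\,\pa=0$. The map $\ev$ factors through
the quotient complex
\[
\bar\cC=\cC\Big/\sum_{u\in\fa_0,\ n\ge1}(U_u)_{(-n)}\cC ,
\]
which is $\cC$ itself when $\fa_0=0$.

\begin{thm}\label{shapiro}
The map $\ev:(\bar\cC,D)\to(\Ext\fa_+^*,0)$ is a quasi-isomorphism if and only
if $\hbar\ne h/(kh^\vee)$. In that case it is a quasi-isomorphism on the parts
of weight at most $N$, for every $N$.
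\end{thm}

We first compute the first page of the spectral sequence of $F$, and then the
linear part of its differential. In the next two subsections $\La=\La_0$, so
that $D$ preserves the weight.

\subsection{The first page}

Let $E$ be the free supercommutative differential algebra on even generators
$P_p$ ($p\in\fa_{\le0}$) and odd generators $\xi_p$ ($p\in\fa_-$), linear in
$p$. Restriction to $\La_0+\hat\fa_{\ge0}\subset Y$ and to $\fa_+\subset\n_+$
defines a homomorphism $\res:E_0\to E$. It sends $J_p$ to $P_p$ and $c_p$ to
$\xi_p$, and it kills $\beta,\gamma$ and the generators indexed by $\fm$. It
is a chain map for the zero differential on $E$. Let $\bar E$ be the quotient
of $E$ by the $\pa^nP_u$, $u\in\fa_0$.

\begin{lem}\label{firstpage}
The map $\res$ identifies the first pages for $\cC$ and $\bar\cC$ with $E$ and
$\bar E$ respectively.
\end{lem}

\begin{proof}
Filter $E_0$ and $E$ by the number of factors in a monomial. This filtration is
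finite in each weight. The associated graded differential on $E_0$ is linear.
On the generators it is dual to
\[
\n_+\longrightarrow T_{\La_0}Y=\fm_{>-k}\oplus\fa_{\ge0},\qquad
x\mapsto[\La_0,x].
\]
This map has kernel $\fa_+$ and cokernel $\fa_{\ge0}$. So $\res$ is a
quasi-isomorphism on the span of the generators and their derivatives, and
therefore on the symmetric algebras. This proves the claim for $\cC$.

For $\bar\cC$, replace the generators $J_u$, $u\in\fa_0$, by the $U_u$, and
write the latter on the left in all monomials. The associated graded of
$\bar\cC$ is then $E_0/(\pa^nU_u)$. As $U_u$ has linear part $J_u$, the same
argument applies with $\fa_{\ge0}$ replaced by $\fa_+$.
\end{proof}

The differential $D_1$ of the first page is a derivation of $E$. It commutes
with $\pa$, preserves the weight, and adds one derivative. It induces the
differential of $\bar E$.

\subsection{The quantum correction}

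Fix $j>0$ and $x\in\fa_j$. Every $w\in\cC^1$ has a unique expression
$w=\sum_{s}\sum_{n\ge0}c^s_{(-n-1)}w_{s,n}$ with $w_{s,n}\in\cC^0$. Put
\[
\varphi_x(w)=\sum_s(f^s|x)\,\eps(w_{s,1}).
\]
This functional vanishes on $F^2$. On $F^1/F^2$ it takes the linear part
$\pa\xi_p$ of $\res w$ and returns $(p|x)$. In particular
\begin{equation}\label{phi}
\varphi_x(Dv)=0\quad(v\in F^1\cC^0),\qquad
\varphi_x(\pa w)=\ev(w)(x)\quad(w\in\cC^1).
\end{equation}

\begin{lem}\label{anomaly}
For $p\in\fa_{-j}$, the linear part of $D_1P_p$ is $\theta\,\pa\xi_p$, with
$\theta$ given by \eqref{theta}.
\end{lem}

\begin{proof}
Lift the polynomial of Lemma \ref{invariants}(b) to $\hat P\in\cC^0$, replacing
each monomial $L_aL_b\cdots$ by $(L_a)_{(-1)}(L_b)_{(-1)}\cdots|0\rangle$. By
homogeneity it suffices to show that $\varphi_x(D\hat P)=\theta(p|x)$ for all
$x\in\fa_j$.

Let $a\in\g_{<k}$, so that $\eps(L_a)=0$, and let $v\in\cC^0$. We claim that
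\begin{equation}\label{step}
\varphi_x\big(D\no{L_av}\big)=(a^\sharp|x)\,\eps(v)
+\eps\big((L_{[x,a]})_{(0)}v\big)+\hbar\,\eps(Dv)\big([x,a_{\le0}]_{>0}\big).
\end{equation}
Indeed, $D\no{L_av}=(DL_a)_{(-1)}v+(L_a)_{(-1)}Dv$. The term $\pa c_{a^\sharp}$
of \eqref{DL} gives the first summand. For the other terms of \eqref{DL} we use
\[
(\no{c^sL_b})_{(-1)}v=\sum_{n\ge0}c^s_{(-n-1)}(L_b)_{(n-1)}v
+\sum_{n\ge0}(L_b)_{(-n-2)}c^s_{(n)}v ,
\]
together with $[(L_b)_{(m)},(c_y)_{(n)}]=\hbar(c_{[b_{\le0},y]})_{(m+n)}$. This
commutator shows that $\varphi_x$ kills $(L_b)_{(m)}\cC^1$ for $m\le-2$, and
hence kills the second sum. In the first sum only $n=1$ contributes, and it
gives the second summand of \eqref{step}. In $(L_a)_{(-1)}Dv$ only the
commutator with the modes $c_{(-1)}$ contributes, and it gives the third
summand.

If the symbol of $v$ vanishes to second order at $\La_0$, the right side of
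\eqref{step} is zero. So the terms of $\hat P$ of degree at least $3$
contribute nothing.

For the linear term take $a=p$ and $v=|0\rangle$. By \eqref{sharp} and
\eqref{rootsums} its contribution is
\begin{equation}\label{lin}
(p^\sharp|x)=(p|x)-\tfrac\hbar2(j\tau+t_0).
\end{equation}

For the quadratic terms take $a=b\in\g_n$ with $-j<n<k$, and $v=L_{b'}$ with
$b'=\Gamma b^*\in\g_{k-j-n}$. Here $[x,b]\in\n_+$. By \eqref{currents} and
\eqref{DL}, the right side of \eqref{step} is
\[
\hbar\,\big(\La_0\,\big|\,[[x,b_{\le0}],b']-[[x,b],b'_{>0}]\big).
\]
The first term is present when $n\le0$, and the second when $n<k-j$. Moreover
\[
(\La_0|[[x,b],\Gamma b^*])=(\Gamma[\La_0,[x,b]]\,|\,b^*)=([p,[x,b]]\,|\,b^*),
\]
and the sum of these numbers over a basis of $\g_n$ is $t_n$. By Lemma
\ref{traces} and $t_{-j}=t_0$, the quadratic terms contribute
\begin{equation}\label{quad}
\frac\hbar2\Big(\sum_{-j<n\le0}t_n-\sum_{-j<n<k-j}t_n\Big)
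=\frac\hbar2\,(j\tau-k\tau+t_0).
\end{equation}
The sum of \eqref{lin} and \eqref{quad} is $(p|x)-\hbar k\tau/2=\theta(p|x)$.
\end{proof}

\subsection{The proof of the isomorphism}

\begin{proof}[Proof of Theorem \ref{shapiro}]
Suppose first that $\theta\ne0$ and $\La=\La_0$. Filter $\bar E$ by the number
of factors. By Lemma \ref{anomaly} the associated graded of $D_1$ is
\[
\pa^nP_p\mapsto\theta\,\pa^{n+1}\xi_p,\qquad \pa^n\xi_p\mapsto0 .
\]
This is a Koszul differential, and $\ev$ identifies its cohomology with the
exterior algebra $\Ext\fa_+^*$ on the $\xi_p$. So
$\ev:(\bar E,D_1)\to\Ext\fa_+^*$ is a quasi-isomorphism. Now $\ev$ is a map of
filtered complexes from $\bar\cC$ to $\Ext\fa_+^*$, the target being placed in
filtration degree $0$. By Lemma \ref{firstpage} it is an isomorphism on second
pages. Hence it is a quasi-isomorphism in each weight.

For general $\La$, filter by the weight. The associated graded map is the one
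just treated, so the result holds in weights at most $N$ for every $N$.

Suppose now that $\theta=0$. Let $j$ be the least degree of $\fa_+$. We have
$j\le k$, since $\fa_k$ is dual to $\fa_{-k}\ni\La_0$. Take first $\La=\La_0$
and $0\ne p\in\fa_{-j}$. In weight $k+j$, the only elements of $\bar E$ of
degree one which contain a derivative are the $\pa\xi_{p'}$. So $D_1P_p=0$, and
all later differentials also vanish on $P_p$. Thus
$K=\Ker\ev\subset\bar\cC$ has nonzero $H^0$ in weight $k+j$. In lower weights
$\bar E=\Ext\fa_+^*$, so $K$ is acyclic there. For general $\La$, the weight
filtration then gives $H^0(K_{\le k+j})\ne0$. So $\ev$ is not injective on $H^0$.
\end{proof}

\section{The joint kernel of the $Q_i$}

\subsection{The invariant functionals}

Let $\cC^+$ be the commutant of $\cB$, that is, the joint kernel of the
operators $\hbar^{-1}(U_u)_{(n)}$, $n\ge0$. It is a vertex subalgebra of $\cC$,
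stable under $D$. Put
\[
\cH=\{\sint v\in H^0(\cC^+/\pa\cC^+):\ \eps(v)=0\}.
\]
If $\sint v\in\cH$, then $Dv=\pa w$ for a unique $w\in\cC^+$ of degree one.

\begin{prop}\label{functionals}
Let $\theta\ne0$. Then $H^0(\cC/\pa\cC)=\sint\cB\oplus\cH$, compatibly with the
weight filtration. The map $\sint v\mapsto\ev(w)$ is an isomorphism
\[
\cH_{\le N}\cong\bigoplus_{0<j\le N-k}\fa_j^* .
\]
For $\hbar=0$, the $\sint d_{p^m}$ form a basis of $\cH$.
\end{prop}

\begin{proof}
By \eqref{U}, the operators $\hbar^{-1}(U_u)_{(n)}$ and $(U_u)_{(-n)}$, $n\ge1$,
form a nondegenerate Heisenberg algebra, also when $\hbar=0$. They commute with
$D$, and the former are locally nilpotent. Hence $\cC\cong\cB\otimes\bar\cC$ as
complexes, where $\bar\cC$ is identified with the space of highest vectors.

The operators $\hbar^{-1}(U_u)_{(0)}$ are diagonalisable and commute with $D$
and $\pa$. The map $\ev$ kills their eigenspaces of nonzero eigenvalue, so
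these are acyclic by Theorem \ref{shapiro}. Their joint kernel in $\cC$ is
$\cB\otimes\cC^+$. Therefore
\[
H(\cC^+)=\Ext\fa_+^*,\qquad H(\cC)=\cB\otimes\Ext\fa_+^* .
\]
Since $\ev\circ\,\pa=0$, the operator $\pa$ acts only on the factor $\cB$. The
exact sequence of complexes
$0\to\cC/\CC|0\rangle\xrightarrow{\pa}\cC\to\cC/\pa\cC\to0$ now gives
\[
0\to\cB/\pa\cB\to H^0(\cC/\pa\cC)\to\fa_+^*\to0 .
\]
There is the same sequence for $\cC^+$, with $\CC$ in place of $\cB/\pa\cB$.
Both hold in weights at most $N$, with $\fa_+^*$ replaced by its part of weight
at most $N-k$. This proves the first two assertions.

At $\hbar=0$, the operators $D$ and $\hbar^{-1}(U_u)_{(n)}$ are the
infinitesimal gauge transformations with values in $\n_+$ and $\fa_0$. So
$\sint d_p\in\cH$ for $p\in\fa_-$, by Section \ref{dressing}. The symbols
$P_{p^m}$ are linearly independent, and a count of dimensions finishes the
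proof.
\end{proof}

\subsection{The commutativity}

\begin{prop}\label{commute}
If $\theta\ne0$, the elements of $\cH$ commute with each other.
\end{prop}

\begin{proof}
The symbol vanishes on total derivatives, and it maps $H^0(\cC^+/\pa\cC^+)$ to
$\CC[Y]^{N_+}$. We show that it is injective on $\cH$.

Let $0\ne\sint v\in\cH$ with $Dv=\pa w$. Let $j$ be the top weight of $\ev(w)$,
and choose $x\in\fa_j$ with $\ev(w)(x)\ne0$. By Proposition \ref{functionals}
we may take $v$ and $w$ of weights at most $k+j$ and $j$. Their components
$v',w'$ of these weights satisfy $Dv'=\pa w'$ in the complex attached to
$\La_0$. If the symbol of $v$ were zero, then $v'\in F^1$, and \eqref{phi}
would give $0=\varphi_x(Dv')=\ev(w')(x)\ne0$.

The bracket of two elements of $\cH$ lies in $H^0(\cC^+/\pa\cC^+)$. Its symbol
is zero by Lemma \ref{invariants}(a). So it lies in $\cH$, and it vanishes.
\end{proof}

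\subsection{The quantum integrals of motion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_N(\hbar)$ be the space of the $H\in V/\pa V$ of weight at most $N$ such
that
\begin{equation}\label{system}
Q_iH=0\quad(0\le i\le\ell),\qquad \hbar^{-1}H_{(0)}U_u=0\quad(u\in\fa_0).
\end{equation}
Let $\hbar$ be good. By Theorem \ref{comparison} and Proposition
\ref{functionals},
\begin{equation}\label{kernel}
\bigcap_i\Ker Q_i=\sint\cB\oplus\pr\cH .
\end{equation}
The elements of $\pr\cH$ satisfy the second condition of \eqref{system}. For
$b\in\cB$, that condition says by \eqref{U} that the variational derivatives of
$b$ are constant. It therefore holds exactly when $\sint b$ is a combination of
$\sint1$ and the $\sint U_u$. Hence, for $N\ge k$,
\[
Z_N(\hbar)=\CC\sint1\ \oplus\ \{\sint U_u:u\in\fa_0\}\ \oplus\ \pr\cH_{\le N}.
\]
This space is commutative by Proposition \ref{commute}, and its dimension is the
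same for all good $\hbar$.

Now \eqref{system} is a finite linear system with coefficients in $\CC[\hbar]$.
Its polynomial solutions form a free direct summand $\mathcal Z_N$ of
$(V/\pa V)_{\le N}[\hbar]$. The rank of $\mathcal Z_N$ is the generic value of
$\dim Z_N(\hbar)$, which is its value at good $\hbar$. A basis of
$\mathcal Z_N$ thus specialises to an independent family in $Z_N(\hbar)$ for
every $\hbar$, and to a basis for good $\hbar$.

Each $\mathcal Z_N$ is a direct summand of $\mathcal Z_{N+1}$. Start from the
basis of $\mathcal Z_k$ given by $\sint1$ and the $\sint U_u$, and extend it
step by step by elements $H_m$ of weight at most $k+j_m$. By the last assertion
of Proposition \ref{functionals}, a constant change of basis which respects the
filtration gives $H_m(0)=\sint d_{p^m}$. The brackets $[H_m,H_{m'}]$ are
polynomial in $\hbar$ and vanish for good $\hbar$, so they vanish identically.
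This proves (i), and \eqref{kernel} gives (ii).
\end{proof}

\begin{rem}
Irrationality was used only to ensure that $\theta$ and the numbers
\eqref{eigen} with $n\ge1$ are nonzero. So (ii) holds in weights at most $N$
for all $\hbar$ outside the finite set
\[
\Big\{\frac h{kh^\vee}\Big\}\ \cup\
\Big\{-\frac n{q(\al)}\ :\ n\ge1,\ q(\al)\ne0,\ kn+\hgt\al\le N\Big\},
\]
where $\al$ runs over sums of simple roots. Some rational values must be
excluded. For $\slh_2$, $k=1$ and $\hbar=1$, the $S_i$ are primary of dimension
one for the Virasoro vector of $\pi$. The $Q_i$ then annihilate the integrals
of all elements of the Virasoro subalgebra.
\end{rem}

\subsection{The case of level $-3$ of $\slh_2$}

Take $\La=p_{-3}+\kappa p_{-1}$. Up to the normalisation of the brackets, the
fields of \cite{Ba} are
\[
H_{-2}=\gamma,\qquad F_{-1}=\beta,\qquad E_{-1}=2\kappa-\beta-\gamma^2,\qquad
2H_0=J,
\]
with $\lb\beta\gamma=\hbar$ and $\lb JJ=2\hbar\la$. The screening currents are
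$S_0=E_{-1}v_0$ and $S_1=F_{-1}v_1$, where $\pa v_0=Jv_0$ and $\pa v_1=-Jv_1$.
Theorem \ref{main} gives commuting integrals of motion of top weights
$4,6,8,\dots$. Together with $\sint1$ they form a basis of
$\Ker Q_0\cap\Ker Q_1$, for every $\kappa$ and every irrational $\hbar$. At
$\hbar=0$ we recover the theorem of \cite{Ba} on the kernels for $Jets_\kappa$.

The first density is the Wick-ordered polynomial
\[
v=\gamma J+2\kappa\beta-\beta^2-\beta\gamma^2+a\,\pa\gamma,
\]
where the constant $a$ does not affect $\sint v$. Wick's theorem gives
\[
(S_1)_{(0)}v=\hbar\,(a-1+2\hbar)\,\pa v_1,\qquad
(S_0)_{(0)}v=\hbar\,(4\hbar-1-a)\,\pa v_0 .
\]
Both are total derivatives for every $\hbar$. They vanish for a common value of
$a$ exactly when $\hbar=1/3$. This agrees with the exceptional value
$h/(kh^\vee)$ of Theorem \ref{shapiro}, at which a cocycle of weight $k+1=4$
appears.

\begin{thebibliography}{BGHM}

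\bibitem[Ba]{Ba} A. Balan, \emph{The generalised mKdV equations for level $-3$
of $\hat{sl}_2$}, arXiv:solv-int/9809011.

\bibitem[BF]{BF} D. Ben-Zvi, E. Frenkel, \emph{Spectral curves, opers and
integrable systems}, Publ. Math. IH\'ES 94 (2001), 87--159.

\bibitem[BT]{BT} J. de Boer, T. Tjin, \emph{The relation between quantum $W$
algebras and Lie algebras}, Comm. Math. Phys. 160 (1994), 317--332.

\bibitem[BGHM]{BGHM} N. Burroughs, M. de Groot, T. Hollowood, J. L. Miramontes,
\emph{Generalized Drinfel'd--Sokolov hierarchies II: the Hamiltonian
structures}, Comm. Math. Phys. 153 (1993), 187--215.

\bibitem[DS]{DS} V. Drinfeld, V. Sokolov, \emph{Lie algebras and equations of
Korteweg--de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem[DET]{DET} C. Duval, J. Elhadad, G. Tuynman, \emph{Pukanszky's condition
and symplectic induction}, J. Differential Geom. 36 (1992), 331--348.

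\bibitem[FF1]{FF1} B. Feigin, E. Frenkel, \emph{Integrals of motion and quantum
groups}, in Lecture Notes in Math. 1620, Springer; arXiv:hep-th/9310022.

\bibitem[FF2]{FF2} B. Feigin, E. Frenkel, \emph{Kac--Moody groups and
integrability of soliton equations}, Invent. Math. 120 (1995), 379--408.

\bibitem[FF3]{FF3} B. Feigin, E. Frenkel, \emph{Integrable hierarchies and
Wakimoto modules}, arXiv:math/9902103.

\bibitem[GL]{GL} H. Garland, J. Lepowsky, \emph{Lie algebra homology and the
Macdonald--Kac formulas}, Invent. Math. 34 (1976), 37--76.

\bibitem[Ge]{Ge} N. Genra, \emph{Screening operators for $W$-algebras}, Selecta
Math. 23 (2017), 2157--2202.

\bibitem[GHM]{GHM} M. de Groot, T. Hollowood, J. L. Miramontes,
\emph{Generalized Drinfel'd--Sokolov hierarchies}, Comm. Math. Phys. 145
(1992), 57--84.

\bibitem[K1]{K1} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

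\bibitem[K2]{K2} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., American
Mathematical Society, 1998.

\bibitem[KS]{KS} Y. Kazama, H. Suzuki, \emph{New $N=2$ superconformal field
theories and superstring compactification}, Nuclear Phys. B 321 (1989),
232--268.

\bibitem[Li]{Li} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys.
259 (2005), 391--411.

\bibitem[Na]{Na} S. Nakatsuka, \emph{A geometric construction of integrable
Hamiltonian hierarchies associated with the classical affine $W$-algebras},
arXiv:2006.00302.

\bibitem[Su]{Su} U. R. Suh, \emph{Structure of classical affine and classical
affine fractional $W$-algebras}, arXiv:1402.4941.

\bibitem[Zh]{Zh} H. Zhao, \emph{An explicit construction of commuting quantum
KdV Hamiltonians in the universal Virasoro vertex algebra}, arXiv:2611.06767.

\end{thebibliography}
\end{document}
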